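\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage{fullpage,enumerate}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\newcommand\cB{\mathcal B}
\newcommand\cD{\mathcal D}
\newcommand\cE{\mathcal E}
\newcommand\cG{\mathcal G}
\newcommand\cH{\mathcal H}
\newcommand\cK{\mathcal K}
\newcommand\cL{\mathcal L}
\newcommand\cR{\mathcal R}
\newcommand\cS{\mathcal S}
\newcommand\cT{\mathcal T}
\newcommand\bbC{\mathbb C}
\newcommand\bbR{\mathbb R}
\newcommand\bbZ{\mathbb Z}
\newcommand\CI{\mathcal C^\infty}
\newcommand\CIc{\mathcal C^\infty_c}
\newcommand\pa{\partial}
\newcommand\Id{\operatorname{Id}}
\newcommand\supp{\operatorname{supp}}

\begin{document}

\title[Isomorphisms of Boutet de Monvel algebras]
{Isomorphisms of Boutet de Monvel algebras\\ and Fourier integral operators}
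\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the order-preserving isomorphisms between the algebras of
classical pseudodifferential boundary problems on two compact manifolds with
boundary. Each of them is conjugation by an invertible Fourier integral
operator of Boutet de Monvel type, as conjectured by Battisti, Coriasco and
Schrohe. Continuity is not assumed and there is no topological restriction on
the manifolds or the bundles. In contrast to the theorem of Duistermaat and
Singer for closed manifolds, the order of the conjugating operator is always
an integer, so the group of outer automorphisms embeds in the group of
canonical transformations. The isomorphisms which also preserve the type are
exactly those given by operators of order and type zero.
\end{abstract}

\maketitle
\tableofcontents

\section*{Introduction}

This paper concerns the filtered algebra $\cB_X$ which Boutet de Monvel
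\cite{BdM} associated to a compact manifold with boundary $X.$ It contains the
differential boundary problems on $X$ and the parametrices of the elliptic
ones. For a closed manifold the corresponding object is the algebra of
classical pseudodifferential operators. Duistermaat and Singer \cite{DS}
showed that an order-preserving isomorphism between two of those algebras is
conjugation by a Fourier integral operator of complex order, provided the
first cohomology of the cosphere bundle vanishes. Mathai and Melrose \cite{MM}
removed this hypothesis and included vector bundles.

Battisti, Coriasco and Schrohe \cite{BCS,BCS2} posed the same classification
problem for manifolds with boundary. They constructed a calculus $\cB_\chi$ of
Fourier integral operators of Boutet de Monvel type, associated to canonical
transformations $\chi$ which preserve the boundary and satisfy the
transmission condition. They showed that conjugation by an invertible operator
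of this kind is an order-preserving isomorphism and, in the introduction to
\cite{BCS}, stated the expectation that there are no others. We prove this, for
classical operators on arbitrary vector bundles, as Theorem~\ref{thm:main}.
Theorems of Duistermaat--Singer type have also been obtained for semiclassical
operators by Christianson \cite{Ch} and Colin de Verdi\`ere \cite{CdV}, and the
question for the SG calculus is studied by Contini \cite{Co}. We know of no
earlier classification for boundary problems.

An argument of Eidelheit \cite{Ei}, used in the same way in \cite{DS,MM},
shows that an isomorphism is conjugation by some operator $U$ on smooth
sections. The methods of those two papers can then be adapted to show that,
over the interior, $U$ is a Fourier integral operator of some order
$s\in\bbC.$ What remains is not visible in the interior symbol algebra. For
instance, near the two conormal directions, conjugation by $|D_n|^s$ preserves
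the transmission condition for every complex $s.$ Moreover the symbol of $U$
is determined by the isomorphism of symbol algebras only up to a constant
factor near each of these directions, whereas the transmission condition
requires the two constants to match. Finally, the interior says nothing about
the kernel of $U$ at the corner $\pa X\times\pa Y.$

We deal with these points in three steps. First, $\cB_X$ contains an
idempotent which cuts out the pseudodifferential algebra of the boundary. A
second application of the microlocal argument, this time on $\pa X,$ shows that
$U$ multiplies singular Green operators into singular Green operators, and so
has a boundary symbol. Next, after a change of canonical coordinates, this
symbol is shown to be a Wiener--Hopf operator up to a Green term. Its
multiplier solves the same ordinary differential equation as the interior
symbol of $U,$ and this forces $s$ to be an integer and the constants to
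match. Lastly, the remainder is identified by dividing a Schwartz kernel by
$x_n-y_n.$

The theorem is stated in Section~\ref{sect:iso}, where $U$ is also
constructed. Section~\ref{sect:ccr} contains a microlocal result on the
canonical commutation relations. It is applied in the interior in
Section~\ref{sect:can} and on the boundary in Section~\ref{sect:mult}. The
transmission condition is verified in Section~\ref{sect:trans} and the proofs
are completed in Section~\ref{sect:green}. The properties of the two calculi
that we take from the literature are listed in the appendix.

\section{Isomorphisms of Boutet de Monvel algebras}\label{sect:iso}

Throughout, $X$ and $Y$ are compact connected manifolds of dimension at least
two with non-empty boundaries, and $X^\circ,$ $Y^\circ$ are their interiors.
Each carries a complex vector bundle $E$ of positive rank and a bundle $J,$
possibly zero, over its boundary. Set
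\[
\cE_X=\CI(X;E_X)\oplus\CI(\pa X;J_X).
\]
Let $\cB^{m,d}_X$ be the space of classical operators
\begin{equation}\label{matrix}
\begin{pmatrix}P_++G&K\\ T&S\end{pmatrix}:\cE_X\longrightarrow\cE_X
\end{equation}
of order $m\in\bbZ$ and type $d\ge0.$ Here $P_+=r^+Pe^+$ is the truncation of a
pseudodifferential operator satisfying the transmission condition. Put
$\cB^m_X=\bigcup_d\cB^{m,d}_X$ and $\cB_X=\bigcup_m\cB^m_X.$ A linear algebra
isomorphism $\Phi:\cB_Y\longrightarrow\cB_X$ is \emph{order-preserving} if
$\Phi(\cB^m_Y)=\cB^m_X$ for all $m.$

A homogeneous symplectic diffeomorphism
$\chi:T^*Y\setminus0\longrightarrow T^*X\setminus0$ is \emph{admissible} if its
components satisfy the transmission condition. The spaces $\cB^{m,d}_\chi$ of
\cite{BCS} consist of the matrices \eqref{matrix}, now acting from $\cE_Y$ to
$\cE_X,$ in which $P$ is a Fourier integral operator associated to $\chi;$ see
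the appendix. Again $\cB^m_\chi$ denotes the union over all types.

\begin{theorem}\label{thm:main}
Every order-preserving isomorphism $\Phi:\cB_Y\longrightarrow\cB_X$ is of the
form
\begin{equation}\label{conj}
\Phi(B)=UBU^{-1},\qquad U\in\cB^m_\chi,\quad U^{-1}\in\cB^{-m}_{\chi^{-1}},
\end{equation}
for an admissible $\chi$ and an integer $m.$ Both $\chi$ and $m$ are determined
by $\Phi,$ and $U$ is determined up to a non-zero constant factor.
\end{theorem}

\noindent The converse is a consequence of the composition theorem of
\cite{BCS}. Every integer $m$ occurs, since $\cB_X$ contains invertible
order-reducing operators \cite{Gr}. The operators of order and type zero, which
are the ones used for conjugation in \cite{BCS}, are characterized as follows.

\begin{corollary}\label{cor:type}
An order-preserving isomorphism maps $\cB^{0,0}_Y$ onto $\cB^{0,0}_X$ if and
only if $U\in\cB^{0,0}_\chi$ and $U^{-1}\in\cB^{0,0}_{\chi^{-1}}.$
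\end{corollary}

\begin{corollary}\label{cor:out}
The filtered algebra $\cB_X$ determines $\pa X$ up to diffeomorphism. The map
$\Phi\longmapsto\chi$ embeds the group of order-preserving automorphisms of
$\cB_X,$ modulo the inner ones, in the group of admissible transformations of
$T^*X\setminus0.$
\end{corollary}

\noindent The second statement is false for closed manifolds, where
conjugation by a non-integral power of an elliptic operator is outer.

We shall call a matrix \eqref{matrix} with $P=0$ a \emph{Green operator}. These
form an ideal $\cG_X=\bigcup_m\cG^m_X,$ which contains the ideal
$\cR_X=\bigcap_m\cB^m_X$ of smoothing operators. The Green operators of order
$m$ from $\CI(\pa X)$ to $\cE_X$ and from $\cE_X$ to $\CI(\pa X)$ form spaces
denoted by $\cK^m_X$ and $\cT^m_X.$ Subscripts are dropped when the source and
target are clear. The interior and boundary principal symbols are written
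$\sigma$ and $\sigma_\pa.$ A function on $X$ acts on both summands of $\cE_X.$
By the \emph{interior kernel} of an operator from $\cE_Y$ to $\cE_X$ we mean
the Schwartz kernel, on $X^\circ\times Y^\circ,$ of its upper left entry.

From now on $\Phi$ is a fixed order-preserving isomorphism. The first step is
Eidelheit's argument, with continuity obtained from the closed graph theorem
as in \cite{MM}.

\begin{proposition}\label{prop:spatial}
There is a topological isomorphism $U:\cE_Y\longrightarrow\cE_X,$ unique up to
a constant factor, with $\Phi(B)=UBU^{-1}.$ Composition with $U$ or $U^{-1},$
on either side, preserves smoothing operators.
\end{proposition}

\begin{proof}
Let $\cL_X$ be the space of functionals $\ell$ on $\cE_X$ for which the rank
one operators $v\otimes\ell$ are smoothing. It contains integration against
any smooth section, so it separates points. Choose $u_0\in\cE_Y$ and
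$\ell_0\in\cL_Y$ with $\ell_0(u_0)=1$ and set $\pi=u_0\otimes\ell_0.$ The
idempotent $\pi'=\Phi(\pi)$ satisfies $\pi'\cB_X\pi'=\bbC\pi'.$ If $v_0\ne0$ is
in its range and $\ell(v_0)=1,$ then $\pi'(v_0\otimes\ell)\pi'$ has rank one,
and hence so does $\pi'.$ Thus $Bu_0=0$ if and only if $\Phi(B)v_0=0.$ Every
element of $\cE_Y$ is of the form $Bu_0,$ and similarly on $X,$ so
\[
U(Bu_0)=\Phi(B)v_0
\]
defines a linear bijection with $UB=\Phi(B)U.$ If $\ell\in\cL_X$ and
$\Phi(B)=v_0\otimes\ell,$ then $Bu=\ell(Uu)u_0,$ so $\ell\circ U$ is
continuous. Hence $U$ has closed graph, and it is a topological isomorphism.
Uniqueness holds because only scalars commute with all the $v\otimes\ell.$

Composition on the left with a continuous operator preserves smoothing
operators, by (A1) of the appendix. Composition on the right is reduced to
this. If $R$ maps $\cE_X$ to itself then $RU=U\Phi^{-1}(R),$ and if it maps
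$\cE_X$ to $\cE_Y$ then $RU=\Phi^{-1}(UR).$ The same applies to $U^{-1}.$
\end{proof}

\begin{proposition}\label{prop:ideal}
$\Phi(\cG_Y)=\cG_X.$
\end{proposition}

\begin{proof}
Suppose that the ideal $\Phi(\cG_Y)$ contains an operator with non-zero full
symbol at some interior point. Cut this operator off on both sides, reduce its
order to zero and use matrix units in a local trivialization. This gives a
pseudodifferential operator $H\in\Phi(\cG_Y)$ of order $0,$ supported in the
interior, with principal symbol scalar and not identically zero. Then
$[H,\cB^0_X]\subset\cB^{-1}_X.$ So the boundary symbol of
$\Phi^{-1}(H)\in\cG^0_Y$ commutes with all Green symbols of rank one, and is
therefore scalar. A scalar Green symbol vanishes. Hence $\Phi^{-1}(H),$ and
with it $H,$ has order $-1,$ which is a contradiction. Thus
$\Phi(\cG_Y)\subset\cG_X,$ and the same argument applies to $\Phi^{-1}.$
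\end{proof}

In particular $\Phi$ induces a filtered isomorphism between the algebras
$\cB/\cG$ of full interior symbols.

\section{The canonical commutation relations}\label{sect:ccr}

In this section we isolate the microlocal argument, since it will be used
three times.

A continuous operator $W$ from $\CIc$ to $\CI,$ between manifolds without
boundary, will be called \emph{regular} if its transpose has the same mapping
property. Given a non-zero covector $\omega$ on the target, write $W\equiv0$ at
$\omega$ if $QW$ has a smooth kernel for some compactly supported
pseudodifferential operator $Q$ which is elliptic at $\omega.$ This condition
is preserved under composition on the left with pseudodifferential operators
and on the right with regular operators, when these are properly supported. By
Proposition~\ref{prop:spatial} the interior kernel of $U$ defines a regular
operator.

Let $\Omega\subset\bbR^k$ be open and let $\Gamma\subset T^*\Omega\setminus0$
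be open and conic. Let $\cD$ be the algebra generated by the $x_j,$ the
$D_j=-i\pa_{x_j}$ and the constant $r\times r$ matrices. Consider a unital
homomorphism $\alpha$ from $\cD$ to the algebra of formal classical
$r\times r$ symbols on $\Gamma,$ with the Leibniz product. We suppose that
constant matrices are mapped to symbols of order $0$ and that
\begin{equation}\label{normalized}
\alpha(x_j)-x_j\text{ has order }-1,\qquad
\alpha(D_j)-\xi_j\text{ has order }0.
\end{equation}
We also allow the \emph{boundary case}, in which $\Omega$ and $\Gamma$ are
relatively open in $\{x_k\ge0\}$ and the symbols are smooth up to $x_k=0.$
Then $\pm\nu$ denotes the pair of unit conormal vectors at a boundary point.

\begin{proposition}\label{prop:ccr}
\begin{enumerate}[\rm(i)]
\item Near any point of $\Gamma$ at which $\xi_l\ne0,$ $\alpha$ is conjugation
by a symbol
\begin{equation}\label{normalform}
P=P_0\,|\xi_l|^s\,P_1,\qquad s\in\bbC,
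\end{equation}
with $P_0$ and $P_1$ elliptic of order $0.$ In the boundary case, suppose that
$\pm\nu\in\Gamma$ and that the values of $\alpha$ satisfy the transmission
condition. Then \eqref{normalform} holds near both points with $l=k,$ a single
$s,$ and $P_0,$ $P_1$ satisfying the transmission condition.
\item Let $W$ be a regular operator on the interior of $\Omega$ such that
$WB\equiv\alpha(B)W$ at the interior points of $\Gamma,$ for all $B\in\cD.$
Then $W\equiv cP$ at the interior points where $P$ is defined, with $c$ a
locally constant scalar.
\end{enumerate}
\end{proposition}

\noindent The iteration in (i) is that of \cite{DS}. Working near one covector
at a time, which avoids cohomological obstructions, is the device of
\cite{MM}.

\begin{proof}
(i) On constant matrices the principal symbol of $\alpha$ at the given point
is conjugation by an invertible matrix $C.$ If $E_{ab}$ are the matrix units,
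then $P_0=\sum_a\alpha(E_{a1})CE_{1a}$ has principal symbol $C$ at the point
and satisfies $\alpha(E_{ab})P_0=P_0E_{ab}.$ In the transmission case $P_0$
satisfies the transmission condition, so it is elliptic at both of $\pm\nu.$
After conjugating by $P_0$ we may suppose that $\alpha$ fixes the constant
matrices. The symbols $\alpha(x_j)$ and $\alpha(D_j)$ are then scalar.

Suppose that the two differences in \eqref{normalized} have orders $-1-N$ and
$-N$ for some $N\ge0,$ with leading terms $a_j$ and $b_j.$ The leading terms
of the commutation relations state that
\[
\theta=i\sum_j(a_j\,d\xi_j-b_j\,dx_j)
\]
is closed. This form is homogeneous of degree $-N.$ Let
$\theta_0=i\sum_j\xi_ja_j$ be its value on the radial vector field, so that
$d\theta_0=-N\theta.$ Conjugation by a scalar symbol $p$ changes $x_j$ by
$-i\pa_{\xi_j}\log p$ and $\xi_j$ by $i\pa_{x_j}\log p,$ to leading order.

If $N=0$ then $\theta_0$ is a constant $s$ near the point, and conjugating by
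$|\xi_l|^{-s}$ reduces us to the case $s=0.$ Then $\theta=dq$ with $q$
homogeneous of degree $0$ and vanishing at the point, and conjugation by
$e^{-q}$ raises $N$ to $1.$ If $N\ge1$ then $\theta=dq$ with $q=-\theta_0/N,$
and conjugation by the inverse of $1+q$ raises $N$ again. These later steps
take place on a fixed neighbourhood and the product of the factors converges
formally. This gives \eqref{normalform}.

In the transmission case $\theta_0$ satisfies the transmission condition at
every step. In particular $s$ is the same at $\nu$ and $-\nu.$ Conjugation by
$|\xi_k|^{-s}$ acts on symbols as
$\sum_j\binom{-s}{j}\xi_k^{-j}D_{x_k}^j,$ so it preserves the condition. For
$N=0$ take $q$ to vanish at both of $\pm\nu.$ Its first derivatives satisfy
the condition, and hence so does $q.$

(ii) Replacing $W$ by $P^{-1}W,$ we may suppose that $W$ commutes with $\cD$
microlocally near an interior point $(x_0,\xi_0).$ Commutation with the
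matrices reduces us to $r=1.$ Take a cutoff $\phi$ with small support, equal to
$1$ near $x_0,$ and write
\[
\widehat{\phi Wu}(\xi)=\int e^{-iy\cdot\xi}a(y,\xi)u(y)\,dy,\qquad
a(y,\xi)=e^{iy\cdot\xi}\,W^t\big(\phi\,e^{-i\langle\cdot,\xi\rangle}\big)(y).
\]
By regularity $a$ is smooth. The function associated in the same way to
$[x_j,W]$ is $i\pa_{\xi_j}a.$ Since this commutator is $\equiv0,$ the gradient
$\pa_\xi a$ decreases rapidly, with values in smooth functions of $y,$ in a
convex cone around $\xi_0.$ Thus $a(y,\xi)$ differs there from a smooth
function $c(y)$ by a rapidly decreasing term. This means that $W\equiv c,$ as
a multiplication operator, near $(x_0,\xi_0).$ Finally $[D_j,c]\equiv0$ shows
that $c$ is constant near $x_0.$
\end{proof}

\section{The canonical transformation of an isomorphism}\label{sect:can}

We now construct $\chi$ from the images of differential operators. Defined in
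this way it is symplectic from the outset, so the antisymplectic alternative
which arises in \cite{DS,MM} does not have to be excluded.

An operator has scalar interior principal symbol exactly when that symbol is
central in the graded algebra of $\cB/\cG,$ so this property is preserved by
$\Phi.$ For $\omega\in T^*X\setminus0$ the map
$f\longmapsto\sigma(\Phi f)(\omega)$ is therefore a character of $\CI(Y).$ It
is evaluation at a point $y(\omega),$ which depends smoothly on $\omega.$ For
a vector field $v$ on $Y$ let $D_v$ be a first order operator with symbol
$\langle v,\eta\rangle\Id.$ Then $\sigma(\Phi D_v)(\omega)$ is linear over
$\CI(Y)$ in $v,$ so it is the pairing of $v$ with a complex covector
$\eta(\omega)$ at $y(\omega).$ Set $\psi=(y,\eta).$ Note that
\begin{equation}\label{local}
f=0\text{ near }y(\omega)\ \Longrightarrow\
\text{the full symbol of }\Phi(f)\text{ vanishes near }\omega.
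\end{equation}
Indeed $f_1f=0$ for some $f_1$ with $f_1(y(\omega))=1,$ and $\Phi(f_1)$ is
elliptic at $\omega.$

\begin{proposition}\label{prop:interior}
The manifolds have the same dimension $n,$ the bundles $E_X$ and $E_Y$ have the
same rank $r,$ and $\psi$ is the inverse of an admissible transformation
$\chi.$ There is $s\in\bbC$ such that, at each point of
$T^*X^\circ\setminus0,$ $U$ is $\equiv$ to an elliptic classical Fourier
integral operator of order $s$ associated to $\chi.$
\end{proposition}

\begin{proof}
Since $\Phi$ preserves commutators, in local coordinates on $Y$
\[
\{y_j,y_k\}=0,\qquad\{\eta_j,y_k\}=\delta_{jk},\qquad\{\eta_j,\eta_k\}=0.
\]
The differentials of these functions are thus independent, so
$\dim Y\le\dim X.$ Similarly, by \eqref{local}, $\Phi$ gives a unital
homomorphism from the endomorphisms of a fibre of $E_Y$ to those of a fibre of
$E_X.$ By symmetry the dimensions and the ranks are equal. It follows that
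$\sum d\eta_j\wedge dy_j$ is the symplectic form of $T^*X.$ Contraction with the
radial vector field gives
\[
\sum_j\eta_j\,dy_j=\sum_j\xi_j\,dx_j.
\]
The $dy_j$ are real and independent, so $\eta$ is real and non-zero. Thus
$\psi$ is a homogeneous symplectic immersion into $T^*Y\setminus0.$ In
particular it maps interior points to interior points.

Let $\omega$ be an interior point. Choose a compactly supported Fourier
integral operator $A$ of order $0$ which quantizes $\psi$ near $\omega$ and is
elliptic there, with microlocal inverse $A'.$ Take coordinates and a
trivialization near $y(\omega),$ and a cutoff $h$ supported in the patch and
equal to $1$ on a neighbourhood $\Omega$ of this point. By \eqref{local},
\[
\alpha(B)=A\,\Phi(hB)\,A',\qquad B\in\cD,
\]
defines a homomorphism into the symbols near $\psi(\omega).$ It satisfies
\eqref{normalized} by Egorov's theorem. On $\Omega$ the operator $W=AU$
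satisfies $WB\equiv\alpha(B)W.$ Also, if $h_1$ is any cutoff equal to $1$ near
$y(\omega)$ and $Q$ is microsupported close to $\omega,$ then
\begin{equation}\label{offdiag}
QU(1-h_1)=Q\,\Phi(1-h_1)\,U\in\cR.
\end{equation}
Proposition~\ref{prop:ccr} now shows that $U\equiv cA'P$ at $\omega.$ If $c$
were zero then $QU,$ and so $Q=(QU)U^{-1},$ would be smoothing for some $Q$
elliptic at $\omega.$ Hence $c\ne0.$ The order is locally constant, so it is
constant on the connected set $T^*X^\circ\setminus0.$

From $\Phi(B)U=UB$ it follows that $\sigma(\Phi B)=\sigma(B)\circ\psi$ whenever
$\sigma(B)$ is scalar, first over the interior and then everywhere by
continuity. Let $\psi'$ be the map defined by $\Phi^{-1}.$ Taking $\Phi B$ to be
a function or an operator $D_v$ on $X$ gives $\psi'\circ\psi=\Id,$ and by
symmetry $\psi\circ\psi'=\Id.$ So $\chi=\psi'$ is a diffeomorphism. Its
components are principal symbols of elements of $\cB_Y,$ so it is admissible.
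\end{proof}

By (A4), over the boundary $\chi$ covers the cotangent lift of a diffeomorphism
from $\pa Y$ to $\pa X.$ We use it to identify the two boundaries. Then $\chi$
preserves the tangential variables $(x',\xi')$ on $x_n=0,$ and Green operators
between $\cE_Y$ and $\cE_X$ are defined.

\section{Multipliers of Green operators}\label{sect:mult}

In this section Green operators of complex order are needed. The order is
allowed to be a locally constant function on $T^*\pa X\setminus0,$ since this
set need not be connected.

\begin{proposition}\label{prop:mult}
There is a locally constant function $\mu$ on $T^*\pa X\setminus0$ such that
composition with $U,$ on either side, maps $\cG^m$ into $\cG^{m+\mu}$ for every
$m.$ The same holds for $U^{-1}$ with $-\mu$ in place of $\mu.$ These statements
include the spaces $\cK^m$ and $\cT^m.$
\end{proposition}

\begin{proof}
Choose $K_*\in\cK^0_Y$ and $T_*\in\cT^0_Y$ with $T_*K_*=\Id.$ To do so, take
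$K_*$ with principal symbol $\sum_i\varphi_i\otimes e_i$ on the cosphere bundle,
where the $e_i$ are sections of $E_Y$ with no common zero and the
$\varphi_i\in\cS(\overline\bbR_+)$ are linearly independent. Make $K_*$
injective by a perturbation of finite rank and set
$T_*=(K_*^*K_*)^{-1}K_*^*.$ Then $e=K_*T_*$ is idempotent, and
$Q\longmapsto K_*QT_*$ is a filtered isomorphism from the scalar
pseudodifferential algebra of the boundary onto $e\cB_Ye.$ Set $p=\Phi(e).$ By
Proposition~\ref{prop:ideal}, $p\in\cG^0_X.$

\begin{lemma}\label{lem:rank}
$\sigma_\pa(p)$ has rank one at every $\zeta\in T^*\pa X\setminus0.$
\end{lemma}

\begin{proof}
The algebra $p\cB^0_Xp$ is commutative modulo $\cB^{-1}_X,$ and all Green
symbols of rank one occur as values of $\sigma_\pa.$ So the rank is at most
one. It is locally constant. If it were zero at $\zeta$ then $p,$ being
idempotent, would be smoothing near $\zeta.$ Take $G\in\cG_X\setminus\cR_X$ with
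microsupport close to $\zeta,$ so that $G\cB_Xp\subset\cR_X.$ Then
$\Phi^{-1}(G)K$ is smoothing for every $K\in\cK^0_Y.$ By (A2) this makes
$\Phi^{-1}(G)$ smoothing, which is a contradiction.
\end{proof}

Fix $\zeta.$ By the lemma there are $K_0=pK_0\in\cK^0_X$ and
$T_0=T_0p\in\cT^0_X$ with $T_0K_0=\Id$ microlocally near $\zeta.$ There
$p-K_0T_0$ is idempotent and of negative order, so it is smoothing. Consider
the operators on the boundary
\[
V=T_0UK_*,\qquad\beta(Q)=T_0\,\Phi(K_*QT_*)\,K_0.
\]
The first is regular, by Proposition~\ref{prop:spatial}. The map $\beta$ is a
unital, order-preserving homomorphism into the symbols near $\zeta,$ and
$VQ\equiv\beta(Q)V$ there.

We claim that $\beta(Q)$ and $Q$ have the same principal symbol if $Q$ is a
function or a vector field. Extend $Q$ to a diagonal differential operator
$B\in\cB_Y$ with scalar interior symbol and with
$\sigma_\pa(B)=\sigma(Q)\Id.$ Then $K_*QT_*$ and $Be$ agree to leading order, and
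hence so do $\Phi(K_*QT_*)$ and $\Phi(B)p.$ Now $B$ commutes with $\cG^0_Y$ to
leading order, so $\Phi(B)$ does with $\cG^0_X.$ Thus $\sigma_\pa(\Phi B)$ is
scalar, and it must then equal the restriction of $\sigma(\Phi B)$ to the
boundary. This restriction is $\sigma(B)\circ\chi^{-1}=\sigma(Q),$ which proves
the claim.

So $\beta$ satisfies \eqref{normalized} in local coordinates. As in
\eqref{local} and \eqref{offdiag}, $V(1-h)\equiv0$ at $\zeta$ if $h=1$ near the
base point. By Proposition~\ref{prop:ccr}, $V\equiv cV_\zeta$ at $\zeta,$ with
$V_\zeta$ a pseudodifferential operator of some complex order $\mu(\zeta)$
which is elliptic at $\zeta.$ Since $UK_*=pUK_*,$ it follows that
\begin{equation}\label{UK}
G\,UK_*-c\,GK_0V_\zeta\in\cR
\end{equation}
for every $G\in\cG_X$ microsupported close to $\zeta.$ Here $c\ne0,$ since
otherwise $Gp=(GUK_*)T_*U^{-1}$ would be smoothing for all such $G.$ In
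particular $\mu$ is well defined and locally constant. Now write $p$ as a finite
sum of operators with small microsupports and apply \eqref{UK} to each term.
This gives $UK_*\in\cK^\mu,$ and hence
\begin{equation}\label{UKall}
UK=\Phi(KT_*)\,UK_*\in\cK^{\mu}\qquad\forall\ K\in\cK^0_Y.
\end{equation}

In particular $V$ is itself a pseudodifferential operator of order $\mu,$
elliptic at $\zeta.$ For $K\in\cK^0_X,$
\[
(U^{-1}K)V=\Phi^{-1}(KT_0)K_*\in\cK^0_Y.
\]
Modulo smoothing operators the identity is a finite sum $\sum_iV_iQ_i,$ where
the $V_i$ are such operators $V$ and the $Q_i$ have order $-\mu.$ Therefore
$U^{-1}K\in\cK^{-\mu}.$

By the closed graph theorem, \eqref{UKall} is a continuous map from $\cK^0$ to
$\cK^\mu.$ Expand $G\in\cG^m$ as $\sum_jK_jT_j,$ as in (A3). Then
$UG=\sum_j(UK_j)T_j\in\cG^{m+\mu},$ and similarly for $U^{-1}.$ Composition on
the right follows from the two identities at the end of the proof of
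Proposition~\ref{prop:spatial}. For $T\in\cT^m$ apply this to $K_*T$ and compose
with $T_*.$
\end{proof}

Such a multiplier has a boundary symbol. Suppose that $W$ is a continuous
operator with $W\cK^m\subset\cK^{m+\mu}$ and $\cT^mW\subset\cT^{m+\mu}$ for all
$m.$ Since $W(KQ)=(WK)Q,$ the induced map on principal symbols is linear over
the smooth functions on $S^*\pa X.$ A smooth section which vanishes at $\zeta$
is a finite sum of sections multiplied by functions vanishing at $\zeta.$ So
there are linear maps $w(\zeta)$ between the fibres \eqref{fibre} with
\begin{equation}\label{symbolw}
\sigma_\pa(WK)=w\,\sigma_\pa(K),\qquad\sigma_\pa(TW)=\sigma_\pa(T)\,w.
\end{equation}
The second identity follows from the first, since $(TW)K=T(WK).$ It shows that
$w(\zeta)$ has closed graph, so it is continuous.

\section{The transmission condition}\label{sect:trans}

Next the interior and the boundary descriptions of $U$ are compared. If $F$ is
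a Fourier integral operator, we write $F_+$ also for the matrix with upper left
entry $r^+Fe^+$ and the other entries zero.

\begin{proposition}\label{prop:trans}
The order $s$ is an integer and $\mu=s$ everywhere. There is a Fourier integral
operator $F$ of order $s$ associated to $\chi,$ which satisfies the transmission
condition and is elliptic up to the boundary, such that $U-F_+$ has smooth
interior kernel.
\end{proposition}

The comparison rests on a lemma about operators on the half-line. Let
$\cS_+=\cS(\overline\bbR_+;\bbC^r),$ with variable $t,$ and let $\gamma_0$ be
evaluation at $t=0.$ Let $\cH$ be the space of Fourier transforms of those
matrix-valued distributions on $\bbR$ which agree on each open half-line with a
Schwartz function. Each $f\in\cH$ has an expansion
\begin{equation}\label{Hexp}
f(\tau)\sim\sum_{j\le N}f_j\tau^j,\qquad\tau\to\pm\infty,
\end{equation}
in integral powers, with the same coefficients at both ends. For two operators
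on $\cS_+$ write $w_1\approx w_2$ if, on $\CIc((0,\infty);\bbC^r),$ their
difference is given by a kernel in $\cS(\overline\bbR{}_+^{\,2}).$ Green symbols
of any type are $\approx0.$ On the other hand $f(D_t)_+\approx0$ only if $f=0,$
since the kernel of $f(D_t)_+$ is invariant under diagonal translations.

\begin{lemma}\label{lem:WH}
Let $w$ be a continuous operator on $\cS_+$ such that $[w,D_t]\approx0$ and
$\gamma_0w$ is a trace symbol. Then $w\approx f(D_t)_+$ for some $f\in\cH.$
\end{lemma}

\begin{proof}
On the open quadrant the kernel of $w$ satisfies
$(\pa_t+\pa_{t'})w=g_1$ with $g_1\in\cS(\overline\bbR{}_+^{\,2}).$ The function
$g(t,t')=-\int_0^\infty g_1(t+\lambda,t'+\lambda)\,d\lambda$ lies in the same
space and solves the same equation. Hence
\[
w(t,t')=k(t-t')+g(t,t')
\]
for a distribution $k$ on $\bbR.$ On $\CIc(0,\infty)$ the functional
$\gamma_0w$ is given by a Schwartz function, so $k$ is Schwartz on the negative
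half-line. Convolution with this part of $k$ is continuous on $\cS_+.$ After
subtracting it, and $g,$ from $w,$ we may suppose that $k$ is supported in
$[0,\infty)$ and that $wv=r^+(k*v)$ for $v\in\CIc(0,\infty).$

By continuity, $\sup|wv|$ is bounded by a seminorm involving only $N$
derivatives of $v,$ for some $N.$ In that seminorm $v=t^{N+1}e^{-t}$ is a limit
of elements of $\CIc(0,\infty).$ So $r^+(k*e^+v)=wv$ is Schwartz. Since
$(\pa_t+1)^{N+2}e^+v$ is a non-zero multiple of $\delta,$ it follows that $k$ is
Schwartz on the positive half-line. Take $f=\widehat k.$
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:trans}]
Fix $\zeta=(y_0,\eta')\in T^*\pa Y\setminus0,$ with boundary coordinates and a
trivialization near $y_0.$ By (A6) there are Fourier integral operators $A$ and
$A'$ of order $0,$ associated to $\chi^{-1}$ and $\chi$ and satisfying the
transmission condition, which are inverse to each other modulo smoothing
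operators over a neighbourhood of this boundary point. Let $h$ be a cutoff equal
to $1$ near $y_0,$ let $hB$ act by zero on the boundary summand, and set
\[
W=A_+U,\qquad\alpha(B)=A_+\Phi(hB)A'_+\in\cB_Y,\quad B\in\cD.
\]
Over a neighbourhood of $y_0$ the interior symbol of $\alpha$ is a homomorphism
which satisfies \eqref{normalized} and the transmission condition. Let $a_j$ be
the principal interior symbol, of degree $-1,$ of $\alpha(y_j)-y_j.$

First apply Proposition~\ref{prop:ccr} near each point of the fibre over $y_0,$
using neighbourhoods with connected interior. It shows that over the interior,
near $y_0,$ $W$ is a pseudodifferential operator whose full symbol extends
smoothly to the boundary. By Proposition~\ref{prop:interior} this symbol has
order $s$ and the constants $c$ are non-zero, so it is elliptic up to the
boundary. Near the two conormal directions it equals
\begin{equation}\label{conormal}
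c_\pm\,P_0\,|\eta_n|^s\,P_1,\qquad c_\pm\ne0,
\end{equation}
where $P_0$ and $P_1$ satisfy the transmission condition. Let $q$ be its
principal part. From $Wy_j\equiv\alpha(y_j)W$ and Euler's identity,
\begin{equation}\label{odeq}
-i\pa_{\eta_j}q=a_jq,\qquad i\sum_{j=1}^n\eta_ja_j=s\Id.
\end{equation}

Now turn to the boundary. By Proposition~\ref{prop:mult} and (A5), $W$ has a
boundary symbol in the sense of \eqref{symbolw}. Let $w$ be its upper left
entry. If $\phi$ is a cutoff with sufficiently small support, equal to $1$ near
$y_0,$ then
\begin{equation}\label{error}
\phi\big(WhB-\alpha(B)W\big)=\phi A_+\Phi(hB)(\Id-A'_+A_+)\,U
\end{equation}
is a Green operator with order in $\mu+\bbZ,$ because the factor in front of $U$
is a Green operator. This remains true when $\alpha(B)$ is replaced by its
pseudodifferential part. By (A2) we can find the order and the principal symbol
of the resulting Green operator near $\zeta$ by applying it to Poisson operators
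$K$ of order $0.$ Let $k$ be the principal symbol of $K.$

Take $B=D_n.$ The operator $[W,D_n]K$ has order $\mu+1$ and symbol $[w,D_t]k,$
while the pseudodifferential part of $\alpha(D_n)-D_n$ contributes only at order
$\mu.$ Thus $[w,D_t]\approx0.$ Since $\gamma_0w$ is a trace symbol by
\eqref{symbolw}, Lemma~\ref{lem:WH} gives
\[
w(\zeta)\approx f(D_t)_+,\qquad f\in\cH.
\]

Take $B=y_n.$ The operator $y_nK$ has order $-1$ and symbol $tk,$ so at order
$\mu-1$ we find $[w,t]\approx a_n(\zeta,D_t)_+w.$ Here and below the $a_j$ and
$q$ are evaluated at the boundary point $y_0$ and the covector $(\eta',\tau).$
Hence
\begin{equation}\label{odef}
-if'=a_nf.
\end{equation}

Take $B=y_j$ with $j<n.$ The operator $[W,y_j]K=W[y_j,K]-[y_j,WK]$ has order
$\mu-1$ and symbol $iw\pa_{\eta_j}k-i\pa_{\eta_j}(wk).$ Multiply by $\eta_j$ and
sum over $j<n.$ By the homogeneity \eqref{twisted} of $k$ and of $wk,$ the
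result is
\[
-i\big(\mu w+[t\pa_t,w]\big)\approx\sum_{j<n}\eta_j\,a_j(\zeta,D_t)_+w.
\]
In terms of $f$ this reads $\mu f-\tau f'=i\sum_{j<n}\eta_ja_jf.$ With
\eqref{odef} and \eqref{odeq} it gives
\begin{equation}\label{mus}
\mu(\zeta)f=sf.
\end{equation}

The function $f$ is not identically zero. To see this, note that
$W'=U^{-1}A'_+$ has a boundary symbol of order $-\mu.$ Let $w'$ be its upper left
entry. The operator $W'W=\Phi^{-1}(A'_+A_+)\in\cB^0_Y$ has interior symbol $\Id$
over $y_0,$ by the argument for \eqref{local}, and the second row of $W$ is
zero. So $w'w\approx\Id.$ If $f=0$ then $w\approx0,$ and the continuity of $w'$
gives $w'w\approx0,$ which is a contradiction. So \eqref{mus} shows that
$\mu(\zeta)=s.$

By \eqref{odeq} and \eqref{odef}, $f$ and the invertible matrix $q$ solve the
same linear differential equation on the whole $\tau$-axis. Hence $f=qC$ for a
constant matrix $C\ne0.$ Let $C_0$ be the common value of $\sigma(P_0P_1)$ at
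$\pm\nu.$ Then \eqref{conormal} gives
\[
|\tau|^{-s}f(\tau)\longrightarrow c_\pm C_0C\ne0\qquad\text{as }\tau\to\pm\infty.
\]
Comparison with \eqref{Hexp} shows that $s\in\bbZ$ and $c_-=(-1)^sc_+.$ So
\eqref{conormal} is $c_+P_0\,\eta_n^s\,P_1$ near both conormal directions, and
this satisfies the transmission condition.

Thus near each boundary point $U\equiv A'Q$ over the interior, where $Q$ is a
pseudodifferential operator of order $s$ which is elliptic there and satisfies
the transmission condition. To obtain $F,$ combine these operators with those of
Proposition~\ref{prop:interior} by a partition of unity, which is taken to
consist of functions near the boundary.
\end{proof}

\section{The Green part of the conjugating operator}\label{sect:green}

It remains to show that $U-F_+$ is a Green operator. Since $\mu$ is an integer,
all orders are integral from now on. Let $\rho$ be a boundary defining function
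on $Y,$ equal to the normal coordinate on a collar, and let $\gamma_j$ be the
$j$th normal derivative at the boundary.

\begin{lemma}\label{lem:division}
Let $N$ be a continuous operator on $\cE_Y$ with smooth interior kernel. Suppose
that $N\cG_Y\subset\cG_Y,$ $\cG_YN\subset\cG_Y$ and $[\rho,N]\in\cG_Y.$ Then
$N\in\cG_Y.$
\end{lemma}

\begin{proof}
The projection onto the boundary summand of $\cE_Y$ is a Green operator, so
only the upper left entry of $N$ need be considered. On $\CIc(Y^\circ;E_Y)$ the
commutator agrees with a singular Green operator $G_0$ of type $0.$ Thus, on
$Y^\circ\times Y^\circ,$
\[
G_0(x,y)=(\rho(x)-\rho(y))N(x,y).
\]
We claim that $N(x,y)$ is the kernel of a singular Green operator $G_1$ of type
$0.$ It is smooth in the interior by hypothesis. It is smooth up to
$\pa Y\times Y^\circ$ and $Y^\circ\times\pa Y,$ because $G_0$ is smooth there and
$\rho(x)-\rho(y)\ne0.$ Near the diagonal of $\pa Y\times\pa Y,$ localize $G_0$
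and let $g(x',\xi';x_n,y_n)$ be the Fourier transform of its kernel in $x'-y'.$
This is a classical symbol with values in $\cS(\overline\bbR{}_+^{\,2}),$ and it
vanishes on $x_n=y_n$ since $N(x,y)$ is smooth. With $a=(x_n+y_n)/2$ and
$b=(x_n-y_n)/2,$
\[
\frac{g}{x_n-y_n}=\frac12\int_0^1
(\pa_{x_n}g-\pa_{y_n}g)(x',\xi';a+\lambda b,a-\lambda b)\,d\lambda.
\]
The path of integration stays in the quadrant, and the sum of the two normal
variables is constant along it. So the right side defines a continuous operator
on $\cS(\overline\bbR{}_+^{\,2}),$ which is homogeneous under dilations. The
quotient is therefore a classical singular Green symbol, of order one higher. At
the other points of $\pa Y\times\pa Y$ the same formula applies directly to the
smooth kernel $G_0.$ This proves the claim.

The operator $N_1=N-G_1$ vanishes on $\CIc(Y^\circ;E_Y).$ So does the Green
operator $[\rho,N_1],$ which is therefore of the form $\sum_{j<d}K_j\gamma_j.$ It
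annihilates multiples of $\rho^d,$ so for every smooth $u$
\[
N_1(\rho^{d+k}u)=\rho^kN_1(\rho^du),\qquad k\ge0.
\]
By continuity $\sup|N_1u|\le C\|u\|_{\mathcal C^l}$ for some $l.$ If $k>l$ then
$\rho^{d+k}u$ is a limit in $\mathcal C^l$ of sections supported in the
interior, so the left side vanishes. Hence $N_1(\rho^du)=0.$ Choose Poisson
operators $L_j$ with $\gamma_iL_j=\delta_{ij}$ for $i,j<d,$ such that
$\Pi=\sum_{j<d}L_j\gamma_j$ lies in $\cG^0_Y.$ The range of $\Id-\Pi$ consists of
multiples of $\rho^d,$ so $N_1=N_1\Pi\in\cG_Y.$
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Set $m=s$ and $Z=U-F_+.$ By Propositions~\ref{prop:mult} and \ref{prop:trans}
and (A5), $Z$ has smooth interior kernel, and composition with $Z$ on either
side preserves both $\cG$ and $\cR.$

Composition on the left with an element $B$ of $\cB_X$ or of $\cB_{\chi^{-1}}$
preserves the smoothness of this kernel. Indeed, for each cutoff $\phi$
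supported in the interior there is another, $\phi',$ with $\phi B(1-\phi')$
smoothing, and $\phi B\phi'$ acts continuously on smooth sections. Consequently
\begin{equation}\label{intertwine}
\Phi(\rho)F_+-F_+\rho=Z\rho-\Phi(\rho)Z
\end{equation}
is an element of $\cB_\chi$ with smooth interior kernel, so it is a Green
operator.

Let $F'$ be a parametrix for $F,$ as in (A6). Then $F_+F'_+$ and $F'_+F_+$
differ from the identity by Green operators, and \eqref{intertwine} shows that
$F'_+\Phi(\rho)-\rho F'_+$ is a Green operator. Set $N=F'_+Z.$ Modulo $\cG_Y,$
\[
N\rho=F'_+\Phi(\rho)Z=\rho N.
\]
So Lemma~\ref{lem:division} applies to $N,$ and
\[
Z=F_+N+(\Id-F_+F'_+)Z
\]
is a Green operator. Both $U$ and $F_+$ map $\cK^0$ into $\cK^m,$ so $Z$ has
order $m$ by (A2). Thus $U\in\cB^m_\chi.$

The same argument applies to $\Phi^{-1}.$ Since $U$ and $U^{-1}$ are elliptic
in the interior their orders are opposite, so
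$U^{-1}\in\cB^{-m}_{\chi^{-1}}.$ The uniqueness of $U$ is part of
Proposition~\ref{prop:spatial}, and $\chi$ and $m$ are determined by its
interior kernel.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:type}]
The condition is sufficient by (A5). Conversely, let $\cL^0\subset\cL$ consist
of the functionals which are bounded on $L^2,$ that is, those for which
$v\otimes\ell$ has type $0.$ If $\Phi$ preserves $\cB^{0,0}$ then
$\ell\longmapsto\ell\circ U$ maps $\cL_X$ onto $\cL_Y$ and $\cL^0_X$ onto
$\cL^0_Y.$ Exchanging $X$ and $Y$ if necessary, suppose that $m\le0.$ Write
$U=U_0+\sum_{j<d}K_j\gamma_j$ with $U_0\in\cB^{m,0}_\chi,$ which is bounded on
$L^2.$ For $\ell\in\cL^0_X$ the functional $\ell\circ(U-U_0)$ is bounded on
$L^2$ and vanishes on a dense subspace. Hence $U=U_0.$

If $m<0$ then $U$ is bounded from $L^2$ to $H^1.$ Let $\ell$ be the pairing of
$\gamma_0u$ with a non-zero smooth section over $\pa X.$ Then
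$\ell\circ U\in\cL^0_Y$ although $\ell\notin\cL^0_X,$ which is impossible. So
$m=0,$ and the first part of the argument applies to $U^{-1}$ as well.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:out}]
The first statement follows from (A4). For $X=Y$ the map $\Phi\longmapsto\chi$
is a homomorphism by (A5). Since $U$ is elliptic in the interior, $\chi$ is the
identity exactly when $U$ and $U^{-1}$ belong to $\cB_X.$
\end{proof}

\appendix
\section{Boundary problems and Fourier integral operators}

We list the results which are used above. For (A1)--(A3) see
\cite{BdM,Gr,Sch}, and for (A4)--(A6) see \cite{BCS}. All symbols are classical.

A symbol $\sum_jp_j,$ with $p_j$ homogeneous of degree $j\in\bbZ,$ satisfies the
transmission condition if each $p_j(x,-\xi)-(-1)^jp_j(x,\xi)$ vanishes to
infinite order at $\{x_n=0,\ \xi'=0\}.$ The quotient $\cB_X/\cG_X$ is the algebra
of such formal symbols over $X.$ The boundary symbol at
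$\zeta=(x',\xi')\in T^*\pa X\setminus0$ acts on
\begin{equation}\label{fibre}
\big(\cS(\overline\bbR_+)\otimes E_{x'}\big)\oplus J_{x'},
\end{equation}
and $\sigma_\pa(P_+)=\sigma(P)(x',0,\xi',D_t)_+.$ The multiplier here belongs to
the algebra $\cH,$ and $f_1(D_t)_+f_2(D_t)_+-(f_1f_2)(D_t)_+$ is a Green symbol
for all $f_1,f_2\in\cH.$

Green operators are pseudodifferential operators along the boundary with
operator-valued symbols. In particular they have a microsupport in
$T^*\pa X\setminus0,$ and they are defined for any complex order. Orders are
counted as in \cite{BCS,Sch}, using the unitary dilations of the half-line. Thus
the principal symbol of a Poisson operator of order $m$ satisfies
\begin{equation}\label{twisted}
k(x',\lambda\xi';t)=\lambda^{m+\frac12}k(x',\xi';\lambda t),\qquad\lambda>0.
\end{equation}

\begin{enumerate}[({A}1)]
\item A Green operator of type $d$ is the sum of one of type $0$ and an operator
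$\sum_{j<d}K_j\gamma_j.$ It becomes smoothing when it is cut off to the interior
on either side. A smoothing operator is given by integrating $u,$ and finitely
many $\gamma_ju,$ against kernels which are smooth functions of the source
variable with values in the target space $\cE.$

\item The map $\sigma_\pa$ is multiplicative and identifies $\cG^m/\cG^{m-1}$ with
the homogeneous Green symbols. In particular $\cK^0/\cK^{-1}$ is the space of
all smooth sections of \eqref{fibre} over $S^*\pa X.$ Hence, if $G\in\cG^m$ and
$G\cK^0\subset\cK^{m-1},$ then $G\in\cG^{m-1}.$ This also holds microlocally.

\item Every Green operator of order $m$ and type $d$ is a sum $\sum_jK_jT_j.$
Here the $K_j$ grow at most polynomially in the Fr\'echet space $\cK^0$ and the
$T_j$ decrease rapidly in the Fr\'echet space of elements of $\cT^m$ of type $d.$
Conversely such a sum, with the $K_j$ in $\cK^\mu,$ converges to a Green operator
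of order $m+\mu.$ The decomposition is obtained by expanding the local right
symbols in Laguerre functions of the normal variable on the target, and the
smoothing remainder in a basis of $\cE.$

\item An admissible $\chi$ induces a map from $T^*\pa Y\setminus0$ to
$T^*\pa X\setminus0$ which is the cotangent lift of a diffeomorphism from $\pa Y$
to $\pa X$ (\cite[\S1]{BCS}, following \cite{Me}). It extends to a canonical
transformation over open manifolds containing $Y$ and $X.$ An element of
$\cB^{m,d}_\chi$ is a sum $A_++G.$ Here $A$ is a Fourier integral operator
\cite{Ho} of order $m$ associated to this extension, with amplitude satisfying
the transmission condition, and $G$ is a Green operator of order $m$ and type $d$
once the boundaries are identified. If $\chi$ is the identity this is
$\cB^{m,d}_X.$

\item These operators are continuous from $\cE_Y$ to $\cE_X,$ and those of order
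$m\le0$ and type $0$ are bounded from $L^2$ to $H^{-m}.$ They compose according to
\[
\cB^{m_1,d_1}_{\chi_1}\circ\cB^{m_2,d_2}_{\chi_2}\subset
\cB^{m_1+m_2,d}_{\chi_1\circ\chi_2},\qquad d=\max(m_2+d_1,d_2),
\]
and the Fourier integral part of a product is the product of the Fourier
integral parts. In particular, a product is a Green operator if one of the
factors is.

\item Over a neighbourhood of a boundary point, the whole graph of $\chi$ is
parameterized by a single phase function $\varphi(x,\eta)-y\cdot\eta$
\cite[\S1]{BCS}. Taking a cutoff function as amplitude gives an operator of order
$0$ which satisfies the transmission condition and is elliptic over a smaller
neighbourhood. If $A$ satisfies the transmission condition and is elliptic over
an open set, it has a parametrix there which also satisfies the condition, namely
$A^*$ composed with a pseudodifferential parametrix of $AA^*.$
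\end{enumerate}

\end{document}
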